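\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NWD}{\mathcal{NWD}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\sub}{\subseteq}

\title{Runs of zeros and the higher meager ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\kappa$ be a regular uncountable cardinal and $\lambda = |2^{<\kappa}|$. We give a short proof of Brendle's theorem
connecting eventual domination in $\kappa^\lambda$ with inclusion in the higher meager ideal $\M_\kappa$. The theorem yields
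$\add(\M_\kappa) \leq \bb_\kappa$ and $\dd_\kappa \leq \dd^\lambda_\kappa \leq \cof(\M_\kappa)$, with no assumption on cardinal arithmetic.
The recursively constructed trees of the original proof are replaced by a single explicit bound on the lengths of runs of zeros.
\end{abstract}


\section{Introduction}

Two of the inequalities in Cicho\'n's diagram, $\add(\M) \leq \bb$ and $\dd \leq \cof(\M)$, compare the meager ideal on the reals
with eventual domination (see~\cite[Chapter 2]{BJ95}). Brendle~\cite{Br22} extended them to all regular uncountable cardinals
$\kappa$, by means of a theorem which also gives a better lower bound for the cofinality in the {\em degenerate case}
$2^{<\kappa} > \kappa$. The purpose of this note is to simplify the proof of that theorem.

The topology of $2^\kappa$ is generated by the sets $[s] = \{ x \in 2^\kappa : s \sub x \}$ for $s \in 2^{<\kappa}$.
We write $\NWD_\kappa$ for the ideal of nowhere dense sets, and $\M_\kappa$ for the ideal of unions of $\kappa$ many such sets,
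the {\em $\kappa$-meager} sets. As usual,
\begin{itemize}
\item $\add(\M_\kappa)$ is the least size of a subfamily of $\M_\kappa$ with union not in $\M_\kappa$,
\item $\cov(\M_\kappa)$ is the least size of a subfamily of $\M_\kappa$ with union $2^\kappa$,
\item $\non(\M_\kappa)$ is the least size of a subset of $2^\kappa$ not in $\M_\kappa$, and
\item $\cof(\M_\kappa)$ is the least size of a cofinal subfamily of $(\M_\kappa, \sub)$.
\end{itemize}
For a cardinal $\lambda \geq \kappa$ and $f, g \in \kappa^\lambda$, we write $g \leq^* f$, and say that $f$ {\em eventually dominates} $g$,
when $g(\gamma) \leq f(\gamma)$ holds with fewer than $\kappa$ exceptions. Then
\begin{itemize}
\item $\bb_\kappa$ is the least size of an unbounded family in $(\kappa^\kappa, \leq^*)$, and
\item $\dd^\lambda_\kappa$ is the least size of a cofinal family in $(\kappa^\lambda, \leq^*)$, with $\dd_\kappa = \dd^\kappa_\kappa$.
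\end{itemize}
The following results of Landver and of Brendle, Brooke-Taylor, Friedman, and Montoya preceded~\cite{Br22}.
\begin{enumerate}
\item[(i)] If $2^{<\kappa} > \kappa$, then $\add(\M_\kappa) = \cov(\M_\kappa) = \kappa^+$~\cite[1.3]{La92}.
\item[(ii)] If $\kappa$ is strongly inaccessible, then $\add(\M_\kappa) \leq \bb_\kappa$ and
   $\dd_\kappa \leq \cof(\M_\kappa)$~\cite[Corollary 28]{BBFM18}.
\item[(iii)] Always $\min \{ \bb_\kappa, \cov(\M_\kappa) \} \leq \add(\M_\kappa)$. If $2^{<\kappa} = \kappa$, then also
   $\cof(\M_\kappa) \leq \max \{ \dd_\kappa, \non(\M_\kappa) \}$~\cite[Corollary 31]{BBFM18}.
\end{enumerate}
The main theorem of~\cite{Br22}, which is Theorem~\ref{mainthm} below, removes the inaccessibility from (ii). See~\cite{Vl25} for a survey
of the resulting diagram. Hayashi and van der Vlugt~\cite{HV26} have since adapted Brendle's result to spaces associated with singular cardinals.

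The only earlier proof of the full theorem known to us is Brendle's. He fixes a maximal antichain in $2^{<\kappa}$ of size $\lambda = |2^{<\kappa}|$, whose
members serve as codes for the coordinates of a function $g \in \kappa^\lambda$. A first transfinite recursion, subject to four requirements, produces
$\kappa$ many further antichains, and these generate a nowhere dense tree $T_g$. A second recursion finds a branch of $T_g$ outside a given
$\kappa$-meager set, provided $g$ is large enough. The antichains make it possible to cut each branch, in a unique way, into codes and
unrestricted stretches whose lengths are prescribed by $g$.

Our point is that nothing has to be decoded. We index the coordinates of $g$ by $2^{<\kappa}$ itself. A sequence $s \in 2^{<\kappa}$
has fewer than $\kappa$ subwords, so we may take the supremum of $g$ over {\em all} of them and use it to limit the number of consecutive zeros
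after $s$. This defines a set which is nowhere dense by inspection. The antichains, the tree, and the first recursion disappear,
and the remaining recursion has no inductive hypothesis to maintain.

From~\cite{Br22} we keep the idea of naming a coordinate, measuring how long it then takes to leave a nowhere dense set, and repeating this
$\kappa$ times at coordinates where $g$ is at least the measured length. Bounding runs of zeros is a familiar device for $\kappa = \omega$:
it describes the sets $\{ x \in \omega^\omega : x \leq g \}$ under the standard embedding of $\omega^\omega$ into $2^\omega$.
Subwords were used to define nowhere dense subsets of $2^\kappa$ in the proof of (i) given in~\cite[Observation 23]{BBFM18}, where one fixed subword is forbidden.

Section~\ref{ZFC} contains the proof of the theorem, which relies on none of the results quoted above, and then derives
its consequences for the diagram. The other results of~\cite{Br22}, such as the variants for $\lambda^\lambda$ and the forcing models, are not treated here.

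\bigskip

{\sc Preliminaries.} Elements of $2^{<\kappa}$ are called {\em words}, and $\lh(s)$ is the length of the word $s$. Juxtaposition denotes concatenation,
and $0^\xi$ and $1^\xi$ are the constant words of length $\xi$. We call $u$ a {\em subword} of $s$ if $s = t\,u\,t'$ for some words $t$ and $t'$.
A subword of $s$ is determined by two ordinals $\leq \lh(s)$, so $s$ has fewer than $\kappa$ subwords. Since $\kappa$ is regular, a concatenation
of fewer than $\kappa$ words is a word, and the concatenation of a $\kappa$-sequence of nonempty words belongs to $2^\kappa$.


\section{ZFC results}
\label{ZFC}

From now on $\lambda$ stands for $|2^{<\kappa}|$, where $\kappa$ is any regular uncountable cardinal.

\begin{thm}[{Brendle~\cite[Theorem 1]{Br22}}] \label{mainthm}
One can assign a set $\Phi_-(g) \in \NWD_\kappa$ to each $g \in \kappa^\lambda$, and a family $\Phi_+(A) \in [\kappa^\lambda]^\lambda$ to each
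$A \in \M_\kappa$, so that $\Phi_-(g) \not\sub A$ whenever no member of $\Phi_+(A)$ eventually dominates $g$.
\end{thm}

\begin{proof}
Regard the members of $\kappa^\lambda$ as functions from $2^{<\kappa}$ to $\kappa$. For such a function $g$ and a word $s$, put
\[ \bar g(s) = \sup \bigl( \{ \lh(s) \} \cup \{ g(u) : u \mbox{ is a subword of } s \} \bigr). \]
By regularity, $\bar g(s) < \kappa$. The set
\[ \Phi_-(g) = \{ x \in 2^\kappa : \xi \leq \bar g(s) \mbox{ whenever } s\,0^\xi \sub x \} \]
is nowhere dense, because it misses $[s\,0^{\bar g(s)+1}]$ for every word $s$.

Write $A \in \M_\kappa$ as $\bigcup_{\alpha < \kappa} A_\alpha$ with each $A_\alpha$ nowhere dense. For $\alpha < \kappa$ and words $s$ and $u$,
let $f_{\alpha,s}(u)$ be the least length of a word $w$ such that
\[ [s\,1^{\lh(u)}\,u\,1\,w] \cap A_\alpha = \emptyset. \]
There are at most $\kappa \cdot \lambda = \lambda$ functions $f_{\alpha,s}$. Let $\Phi_+(A)$ be any family of size $\lambda$ containing them all.

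Suppose no member of $\Phi_+(A)$ eventually dominates $g$. We obtain $x \in 2^\kappa$ by concatenating blocks
\[ 1^{\lh(u_\alpha)}\,u_\alpha\,1\,w_\alpha\,1 \qquad (\alpha < \kappa), \]
chosen as follows. With $s_\alpha$ the concatenation of the earlier blocks, take $u_\alpha$ such that
$f_{\alpha,s_\alpha}(u_\alpha) \leq g(u_\alpha)$, and take $w_\alpha$ witnessing the value of $f_{\alpha,s_\alpha}(u_\alpha)$.
Then $\lh(w_\alpha) \leq g(u_\alpha)$ and $x \notin A_\alpha$ for every $\alpha$. In particular, $x \notin A$.

To see that $x \in \Phi_-(g)$, let $s\,0^\xi \sub x$ with $\xi > 0$. Every zero of $x$ lies in one of the displayed words $u_\alpha$ and $w_\alpha$, and each of
these is followed by a $1$. So the run $0^\xi$ lies inside a single one of them.
\begin{itemize}
\item If it lies in $u_\alpha$, then $1^{\lh(u_\alpha)}$ is a subword of $s$, so $\xi \leq \lh(u_\alpha) \leq \lh(s) \leq \bar g(s)$.
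\item If it lies in $w_\alpha$, then $u_\alpha$ is a subword of $s$, so $\xi \leq \lh(w_\alpha) \leq g(u_\alpha) \leq \bar g(s)$.
\end{itemize}
Hence $x \in \Phi_-(g) \setminus A$.
\end{proof}

The inequalities between cardinal invariants now follow as in~\cite[Corollaries 2 and 3]{Br22}. We include the deductions for completeness.

\begin{cor}[Brendle] \label{firstcor}
$\dd_\kappa \leq \dd^\lambda_\kappa \leq \cof(\M_\kappa)$ and $\add(\M_\kappa) \leq \bb_\kappa$.
\end{cor}

\begin{proof}
Restricting functions to $\kappa$ shows that $\dd_\kappa \leq \dd^\lambda_\kappa$. If $\A$ is cofinal in $\M_\kappa$, then
$\bigcup_{A \in \A} \Phi_+(A)$ is cofinal in $(\kappa^\lambda, \leq^*)$ by Theorem~\ref{mainthm}. Thus $\dd^\lambda_\kappa \leq \cof(\M_\kappa) \cdot \lambda$.
The factor $\lambda$ can be dropped because $\dd^\lambda_\kappa > \lambda$. Indeed, given $f_\gamma \in \kappa^\lambda$ for $\gamma < \lambda$, split $\lambda$ into
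$\lambda$ pieces of size $\kappa$ and let $g$ agree with $f_\gamma + 1$ on the $\gamma$-th piece. Then no $f_\gamma$ eventually dominates $g$.

For the additivity, recall that $\bb_\kappa \geq \kappa^+$, since a family $\{ f_\alpha : \alpha < \kappa \} \sub \kappa^\kappa$ is bounded by the function
$\beta \mapsto \sup_{\alpha \leq \beta} f_\alpha(\beta)$. If $\lambda > \kappa$, we are therefore done by Landver's result (i).
If $\lambda = \kappa$, take an unbounded $\F \sub \kappa^\kappa$ of size $\bb_\kappa$ and put $A = \bigcup_{g \in \F} \Phi_-(g)$.
Were $A$ in $\M_\kappa$, the family $\Phi_+(A)$ of size $\kappa$ would have a bound, and by Theorem~\ref{mainthm} this would also be a bound for $\F$.
So $A \notin \M_\kappa$.
\end{proof}

\begin{cor}[Brendle] \label{secondcor}
\leavevmode
\begin{enumerate}
\item $\add(\M_\kappa) = \min \{ \bb_\kappa, \cov(\M_\kappa) \}$.
\item $\cof(\M_\kappa) \geq \max \{ \dd^\lambda_\kappa, \non(\M_\kappa) \}$, with equality when $2^{<\kappa} = \kappa$.
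\end{enumerate}
\end{cor}

\begin{proof}
Combine Corollary~\ref{firstcor} with (iii) and with the elementary inequalities $\add(\M_\kappa) \leq \cov(\M_\kappa)$ and $\non(\M_\kappa) \leq \cof(\M_\kappa)$.
\end{proof}


\end{document}
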